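\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\gq}{/\!\!/}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
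\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Non-reductive good quotients of Mori dream spaces]{Good quotients of Mori dream spaces\\ by non-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in characteristic zero, the affine algebraic groups for which finite generation of the Cox ring passes to all complete good quotients. They are the groups whose identity component is reductive or the direct product of a reductive group with the additive group.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
All varieties in this note are irreducible and defined over an algebraically closed field $\bbK$ of characteristic zero. Weil divisors $D_1,\ldots,D_r$ on a normal variety $X$ define a graded algebra
\[
\cS(X;D_1,\ldots,D_r):=\bigoplus_{a\in\bbZ^r}\Gamma\bigl(X,\cO_X(a_1D_1+\ldots+a_rD_r)\bigr).
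\]
We say that $X$ has {\it finitely generated Cox ring} if this algebra is finitely generated for some divisors whose classes generate $\Cl(X)$. When all invertible functions on $X$ are constant, this is the usual notion. A {\it Mori dream space} is a $\bbQ$-factorial projective variety with finitely generated Cox ring.

Let an affine algebraic group $G$ act on $X$, and let $U\subseteq X$ be open and invariant. Following Seshadri \cite{Se}, a {\it good quotient} is a surjective affine invariant morphism $\pi\colon U\to U\gq G$ with $\cO_{U\gq G}=(\pi_*\cO_U)^G$ which maps closed invariant sets to closed sets, and disjoint ones to disjoint sets. For reductive $G$, the topological conditions follow from the others. A good quotient is {\it geometric} if its fibres are the orbits. B\"aker \cite[Theorem~1.1]{Ba} proved that good quotients by reductive groups inherit finite generation of the Cox ring. For complete quotients we extend his theorem to a larger class of groups, and we show that this class is the largest possible.

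\begin{theorem}\label{main}
For an affine algebraic group $G$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] The identity component $G^0$ is reductive or the direct product of a reductive group and $\Ga$.
\item[(ii)] Whenever $G$ acts on a normal variety $X$ with finitely generated Cox ring and an open invariant subset $U\subseteq X$ has a complete good quotient, $U\gq G$ has finitely generated Cox ring.
\end{enumerate}
If $G$ is connected and violates {\rm (i)}, then {\rm (ii)} fails already for a Mori dream space $X$ and a smooth projective geometric quotient.
\end{theorem}

The reductive case had been expected by Hu and Keel \cite[Remark~2.3.1]{HK}. Braun, Greb, Langlois and Moraga \cite[Theorem~6]{BGLM} removed B\"aker's assumption on invertible functions and showed that klt type Cox rings descend as well. Okawa \cite{Ok} treated surjective morphisms of projective varieties. For non-reductive groups, the earlier work closest to ours is on the negative side. Every such group has a non-finitely generated ring of invariants on some affine variety \cite{Po}, and many counterexamples to Hilbert's fourteenth problem are Cox rings of projective varieties; see \cite{Mu} and, for $\Ga^2$, the recent paper \cite{Te}. In those examples the projective variety arises by dividing by a torus as well, which scales the unipotent group. They therefore do not decide (ii) for groups such as $\Ga$ or $\Ga^2$. Completeness is essential in Theorem~\ref{main}: without it only the reductive groups remain, see Corollary~\ref{cor}.

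The implication from (i) to (ii) rests on the following existence result for multisections.

\begin{theorem}\label{multi}
Let an affine algebraic group $H$ with $H^0\cong\Ga$ act on a normal variety $Z$ with finitely generated Cox ring, and let $\pi\colon Z\to Y$ be a geometric quotient with $Y$ complete. Then $Z$ contains a complete subvariety which is mapped finitely onto $Y$.
\end{theorem}

The difficulty is that the action need not be proper, so that $\pi$ may have multiple fibres and no local sections. A simple instance is the quotient $[x:z:y]\mapsto[x^2:z^2-xy]$ of $\bbP^2\setminus\{[0:0:1]\}$ by $\Ga$. Our proof is modelled on the use of capacity in the theorem of Fekete and Szeg\H{o} \cite{FS}. The main step towards the converse implication is the following.

\begin{theorem}\label{counter}
Let a finite group $F$ act linearly on a vector group $W$ of dimension at least two. Then $W\rtimes F$ acts on a five-dimensional Mori dream space $X$, and some open invariant $U\subseteq X$ has a geometric quotient $Y=U/W$ which is a smooth projective threefold, such that neither $Y$ nor $Y/F$ has finitely generated Cox ring.
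\end{theorem}

\section{Proof of Theorem 1.2}

We use the following facts on normal varieties throughout.
\begin{enumerate}
\item[(F1)] Finite generation of $\cS(X;D_1,\ldots,D_r)$ depends only on the span of the $D_i$ in $\Cl(X)_\bbQ$. If $X$ has finitely generated Cox ring, then $\cS(U;D_1,\ldots,D_r)$ is finitely generated for every open $U\subseteq X$ and all divisors $D_i$ on $U$.
\item[(F2)] If $\varphi\colon X'\to X$ is finite and surjective, then $\cS(X';\varphi^*D_1,\ldots,\varphi^*D_r)$ is integral over $\cS(X;D_1,\ldots,D_r)$, and one algebra is finitely generated if and only if the other is.
\item[(F3)] A surjective affine morphism whose fibres are the orbits of a group action is a geometric quotient.
\end{enumerate}
For (F1) see \cite[Theorem~1.2]{Ba} and its proof, which with our definition needs no assumption on invertible functions. In (F2), a homogeneous section on $X'$ satisfies its characteristic polynomial, whose coefficients are sections on $X$. The rest follows from finiteness of integral closure and the Artin--Tate lemma; compare \cite[Theorem~3.1]{Ok}. Fact (F3) is \cite[Theorem~4.2]{PV}.

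Let $\pi\colon Z\to Y$ be as in Theorem~\ref{multi}, and write $H=\Ga\rtimes F$ with $F$ finite. If $\Ga$ acts trivially, then $\pi$ is finite and there is nothing to prove. So we assume that it does not. Then all fibres of $\pi$ have pure dimension one, and hence $\Ga$ acts freely. We first pass to a finite cover which is glued from trivial $\Ga$-bundles, as in Fieseler's description of surfaces \cite{Fi}.

\begin{lemma}\label{cover}
There are normal varieties $\tZ$, $\tY$ with finite surjections $\tZ\to Z$, $\tY\to Y$, an affine morphism $p\colon\tZ\to\tY$ over $\pi$, a finite group $\Gamma$ acting on $\tY$ with quotient $Y$, and a compatible action of a semidirect product $\Ga\rtimes\Gamma$ on $\tZ$, such that the following holds.
\begin{enumerate}
\item[(a)] The generic fibre of $p$ is $\Spec\bbL[t]$, where $\bbL:=\bbK(\tY)$. The group $\Ga$ acts freely on $\tZ$, by translation of $t$.
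\item[(b)] The group $\Ga\rtimes\Gamma$ is transitive on the fibres of $\tZ\to Y$.
\item[(c)] Every point of $\tY$ has a Zariski neighbourhood on which $p$ has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Ga$-invariant functions on the generic fibre of $\pi$ form a field $\bbL_0$ with $\bbL_0^F=\bbK(Y)$. By the slice theorem for locally nilpotent derivations, this fibre is $\Spec\bbL_0[t]$, with $\Ga$ acting by translation.

For $y\in Y$ choose a prime divisor $T\subseteq Z$ meeting $\pi^{-1}(y)$ in a non-empty finite set. Then $T$ dominates $Y$. By Zariski's Main Theorem, the normalization of $Y$ in $\bbK(T)$ has an open subset $T_0$ which contains a point over $y$ and maps to $T$. The image of $T_0$ in the normal variety $Y$ is open, so finitely many such images cover $Y$. Let $\bbL$ be a finite Galois extension of $\bbK(Y)$ containing $\bbL_0$ and $\bbL_0$-isomorphic copies of the corresponding fields $\bbK(T)$. Let $\tY$ and $\tZ$ be the normalizations of $Y$ in $\bbL$ and of $Z$ in $\bbL(t)$. This gives (a).

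Let $\Gamma\subseteq F\times\Gal(\bbL/\bbK(Y))$ consist of the pairs which agree on $\bbL_0$. It acts on $\bbL[t]=\bbL_0[t]\otimes_{\bbL_0}\bbL$, and hence on $\tZ$ and $\tY$. Both projections of $\Gamma$ are surjective, and the kernel of $\Gamma\to F$ is the Galois group of $\tZ\to Z$. This gives (b).

On the preimage of $T_0$ in $\tY$, the morphism to $Z$ lifts to a rational section of $p$. This section is regular there, since $\tZ\to Z$ is finite and $\tY$ is normal. The $\Gamma$-translates of these preimages cover $\tY$, which gives (c).
\end{proof}

We identify $\tau\in\bbL$ with the rational section $t=\tau$ of $p$. As $\Gamma$ normalizes $\Ga$, its action on rational sections has the form
\begin{equation}\label{star}
\gamma*\tau=\zeta_\gamma\,\gamma(\tau)+c_\gamma,\qquad \zeta_\gamma\in\bbK^*,\quad c_\gamma\in\bbL.
\end{equation}
For a not necessarily closed point $y\in\tY$, let $\Sigma_y\subseteq\bbL$ be the set of sections regular at $y$. It is non-empty and stable under addition of the local ring $\cO_y$. Let $\Gamma_y\subseteq\Gamma$ be the subgroup fixing the closure of $y$ pointwise.

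A section $\tau$ over an open set $Y_0$ defines an injective birational morphism $\Ga\times Y_0\to\tZ$, hence an open embedding. We call its image a {\it chart}; the fibre coordinate on it is $t-\tau$. By (b) and (c), the charts cover $\tZ$.

\begin{lemma}\label{trans}
The group $\Gamma_y$ acts transitively on $\Sigma_y/\cO_y$.
\end{lemma}

\begin{proof}
Let $\tau,\tau'\in\Sigma_y$. Replacing $y$ by a general closed point of its closure, we may assume that $y$ is closed. By (b), there is a $\gamma\in\Gamma_y$ such that the value of $\gamma*\tau$ at $y$ lies in the chart of $\tau'$. Since $t-\tau'$ is regular on this chart, we obtain $\gamma*\tau-\tau'\in\cO_y$.
\end{proof}

Set $n:=|\Gamma|$. We call a tuple $(\tau_1,\ldots,\tau_n)$ in $\Sigma_y$ {\it balanced at $y$} if it represents all classes of $\Sigma_y/\cO_y$ equally often. Any two tuples balanced at $y$ agree modulo $\cO_y$ up to order. To obtain one, take $\tau\in\Sigma_y$ and list each $\gamma*\tau$ with $\gamma\in\Gamma_y$ exactly $[\Gamma:\Gamma_y]$ times. By Lemma~\ref{trans}, this tuple is balanced at every point $y'$ at which its entries are regular sections and $\Gamma_{y'}\subseteq\Gamma_y$ holds. These points form a neighbourhood of $y$. So we may fix a finite open cover $\tY=\bigcup Y_\alpha$ and tuples $(\tau_{\alpha1},\ldots,\tau_{\alpha n})$ balanced at all points of $Y_\alpha$.

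Let $\Delta\subseteq\tY$ be a prime divisor, identified with its generic point, and write $[a]:=\max(0,-\ord_\Delta a)$ for the pole order of $a\in\bbL$ along $\Delta$. For a tuple $(\tau_1,\ldots,\tau_n)$ balanced at $\Delta$, set
\[
\ell_\Delta:=\sum_{j=1}^n[\tau_i-\tau_j].
\]
By \eqref{star} and Lemma~\ref{trans}, this number depends neither on $i$ nor on the tuple. It vanishes for almost all $\Delta$. Thus $D:=\sum\ell_\Delta\Delta$ is an effective $\Gamma$-invariant Weil divisor on $\tY$. The charts show that $p$ is smooth and that the prime divisors of $\tZ$ over $\Delta$ are given by the Gauss valuations
\[
\ord_{\Delta,i}\Bigl(\sum_k a_k(t-\tau_i)^k\Bigr):=\min_k\,\ord_\Delta a_k,\qquad i=1,\ldots,n.
\]

\begin{lemma}\label{sections}
There is a $\Gamma$-invariant Weil divisor $D'$ on $\tY$ with the following property. For every $k\ge1$ there is an $m\ge1$ such that $m\,p^*(kD+D')$ has a global section $f\in\bbL[t]$ of degree at least $mkn$ in $t$.
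\end{lemma}

\begin{proof}
Choose a smooth projective variety $P$ with function field $\bbL(t)$ such that $q\colon P\to\tY$ is a morphism and all the functions $t-\tau_{\alpha j}$ are morphisms $P\to\bbP^1$. On $q^{-1}(Y_\alpha)$, take the sum of the polar divisors of $t-\tau_{\alpha1},\ldots,t-\tau_{\alpha n}$. Adding a regular function does not change a polar divisor, so these sums glue to an effective divisor $\Xi$ on $P$.

We claim that $\Xi$ is nef. Let $C\subseteq P$ be an irreducible curve with generic point $c$, and set $y:=q(c)$. For each $\alpha$ with $y\in Y_\alpha$, let $f_\alpha$ be the product of those $t-\tau_{\alpha j}$ which have a pole at $c$. This is a section of $\cO_P(\Xi)$ over $q^{-1}(Y_\alpha)$, and it generates the stalk at $c$. If $\tau-\tau'\in\cO_y$ and $1/(t-\tau')$ vanishes at $c$, then
\[
\frac{t-\tau}{t-\tau'}=1+\frac{\tau'-\tau}{t-\tau'}
\]
has the value $1$ at $c$. Hence the restrictions of the $f_\alpha$ to $C$ glue to a non-zero global section of $\cO_P(\Xi)|_C$. This proves the claim.

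The restriction of $\Xi$ to the generic fibre $\bbP^1_\bbL$ of $q$ is $n\cdot\infty$. Take an ample divisor $\Theta$ on $P$. After adding a principal divisor, we may assume that it restricts to $e\cdot\infty$ with $e>0$. The birational map $\tZ\dashrightarrow P$ is defined in codimension one, so we can pull back $\Xi$ and $\Theta$ to Weil divisors on $\tZ$. No component of these pullbacks dominates $\tY$. The multiplicity of $\Xi$ along $\ord_{\Delta,i}$ equals
\[
\sum_j\max\bigl(0,-\ord_{\Delta,i}(t-\tau_j)\bigr)=\sum_j[\tau_i-\tau_j]=\ell_\Delta .
\]
Thus $\Xi$ pulls back to $p^*D$. Choose an invariant $D'$ such that the pullback of $\Theta$ is at most $p^*D'$. As $k\Xi+\Theta$ is ample, some multiple $m(k\Xi+\Theta)$ is base point free. A general section of this multiple is a polynomial of degree $m(kn+e)$ in $t$ and has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
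Positive multiples of the invariant divisors $D$ and $D'$ are pulled back from $Y$. Since $\pi$ is equidimensional, the corresponding multiples of $p^*D$ and $p^*D'$ are pulled back from $Z$. By (F1) and (F2), the $\bbZ^2$-graded algebra $\cS(\tZ;p^*D,p^*D')$ is finitely generated.

Take non-zero homogeneous generators $f_i$ of weights $w_i\in\bbZ^2$. Let $\mathcal{C}\subseteq\bbQ^3$ be the cone generated by the vectors $(w_i,\deg_tf_i)$ and $(0,0,-1)$. It contains $(w,\deg_tf)$ for every non-zero homogeneous $f$ of weight $w$. By Lemma~\ref{sections}, it contains $(k,1,kn)$ for all $k\ge1$. Being polyhedral, it contains $(1,0,n)$. So, for some $m\ge1$, a monomial in the $f_i$ is a section
\[
f=a\,(t-\theta_1)\cdots(t-\theta_d)\in\Gamma\bigl(\tZ,\cO(m\,p^*D)\bigr),\qquad a\in\bbL^*,\quad d\ge mn.
\]
Let $Y'$ be the normalization of $\tY$ in the splitting field $\bbL(\theta_1,\ldots,\theta_d)$. We show that $t=\theta_1$ defines a morphism $Y'\to\tZ$.

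Let $\Delta'\subseteq Y'$ be a prime divisor lying over $\Delta\subseteq\tY$. Normalize its valuation so that it extends $\ord_\Delta$, and extend the notation $[\,\cdot\,]$ accordingly. Let $(\tau_1,\ldots,\tau_n)$ be balanced at $\Delta$. For a root $\theta$, choose $i$ with $[\theta-\tau_i]$ minimal. Then $[\tau_i-\tau_j]\le[\theta-\tau_j]$ holds for all $j$. Using this for $j\ne i$ gives
\begin{equation}\label{green}
\sum_j[\theta-\tau_j]\ \ge\ \ell_\Delta+\min_j\,[\theta-\tau_j].
\end{equation}
On the other hand, since $f$ is a section of $m\,p^*D$, Gauss's lemma yields
\[
\ord_\Delta a-\sum_k[\theta_k-\tau_j]\ =\ \ord_{\Delta,j}f\ \ge\ -m\ell_\Delta
\]
for each $j$. Summing over $j$ and applying \eqref{green}, we obtain
\begin{equation}\label{lead}
n\ord_\Delta a\ \ge\ (d-mn)\,\ell_\Delta+\sum_k\min_j\,[\theta_k-\tau_j]\ \ge\ 0.
\end{equation}
Thus $a$ has no poles on the complete normal variety $\tY$ and is constant. Now \eqref{lead} shows that $\theta_1-\tau_j$ is regular at $\Delta'$ for some $j$. This means that $t=\theta_1$ maps the generic point of $\Delta'$ into the chart of $\tau_j$.

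So $Y'\dashrightarrow\tZ$ is regular in codimension one. As $p$ is affine and $Y'$ is normal, it is a morphism. The image of $Y'$ in $Z$ is the desired subvariety.
\end{proof}

\section{Proof of Theorem 1.3}

We construct a quotient map onto a surface which kills a non-zero class in the first cohomology of an ample line bundle. For a projective variety $V\subseteq\bbP^N$, write $H^1_*(V):=\bigoplus_{l\in\bbZ}H^1(V,\cO_V(l))$. The first lemma produces surfaces of Picard number one on which this module is large. The idea of prescribing such modules by means of syzygy bundles goes back to \cite{EG}.

\begin{lemma}\label{surface}
Let a finite group $F$ act linearly on a standard graded polynomial ring. Let $A$ be this ring or its quotient by an irreducible semi-invariant form. Assume that $\Omega:=\Proj A$ has dimension at least eight and that its singular locus has codimension at least four. Let $J\subseteq A$ be a homogeneous ideal, and let $b\in A\setminus J$ be homogeneous of positive degree. Then there is a smooth $F$-stable surface $V\subseteq\Omega$ with the following properties.
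\begin{enumerate}
\item[(a)] The group $\Pic(V)$ is finitely generated of rank one.
\item[(b)] There is a homogeneous $\eta'\in H^1_*(V)$ with $J\eta'=0$ such that $\eta:=b\eta'$ is non-zero, semi-invariant under $F$ and of positive degree.
\end{enumerate}
Moreover, $V$ can be chosen transversal to finitely many given smooth locally closed subvarieties of $\Omega$, and in particular disjoint from a given closed subset of codimension at least three.
\end{lemma}

\begin{proof}
The topological statements below refer to a model over $\mathbb{C}$.

{\it Step 1.} We construct a smooth threefold $T\subseteq\bbP^8$ with $H^1_*(T)\neq0$ and $\pi_i(\bbP^8,T)=0$ for $i\le3$. The bundle $\cE:=\Omega^2_{\bbP^8}\oplus\cO$ has rank $29$. Its only non-zero intermediate cohomology module is $H^2_*(\cE)\cong\bbK$. For $k\gg0$, take a general skew-symmetric map $\cE^\vee(-k)\to\cE$, and let $T_5$ be the locus where its corank is at least three. Corank at least five has expected codimension ten and so does not occur. Hence $T_5$ is empty or smooth of codimension three. Its ideal sheaf has the Pfaffian resolution \cite{Oko}
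\[
0\to\cO(-2e-k)\to\cE^\vee(-e-k)\to\cE(-e)\to\mathcal{I}\to0,\qquad e=c_1(\cE)+14k .
\]
Since $H^2_*(\cE^\vee)$ and $H^3_*(\cO)$ vanish, a shift of $H^2_*(\cE)$ embeds into $H^2_*(\mathcal{I})=H^1_*(T_5)$. In particular, $T_5$ is not empty. Larsen's theorem \cite{La} gives $\pi_i(\bbP^8,T_5)=0$ for $i\le2\cdot5-8+1=3$.

For a smooth projective variety of dimension at least two, $H^1_*$ is finite-dimensional. It therefore embeds into $H^1_*$ of any hypersurface section of large degree. By the Lefschetz theorem, we obtain $T$ by cutting $T_5$ with two general hypersurfaces of large degree.

{\it Step 2.} Choose $d>\deg b$ such that the $F$-invariant forms of degree $d$ have no common zero. Cutting $\Omega$ with general such forms gives an eight-dimensional complete intersection $\Omega'$. By Bertini's theorem, its singular locus has dimension at most four, and it is transversal to the given subvarieties. Nine further general invariant forms $\varphi_0,\ldots,\varphi_8$ of degree $d$ define a finite $F$-invariant morphism $\varphi\colon\Omega'\to\bbP^8$. Replace $T$ by a general translate. By Kleiman's transversality theorem, $T':=\varphi^{-1}(T)$ is then a smooth threefold, transversal to the given subvarieties.

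By \cite[Theorem~9.6]{FL}, for a finite morphism $\varphi\colon\Omega'\to\bbP^N$ from a complete connected local complete intersection and a local complete intersection $T\subseteq\bbP^N$, the map
\[
\pi_i\bigl(\Omega',\varphi^{-1}(T)\bigr)\to\pi_i(\bbP^N,T)
\]
is bijective for $i\le\dim\Omega'-\operatorname{codim}T$. In our case this gives $\pi_i(\Omega',T')=0$ for $i\le3$. So $T'$, like the complete intersection $\Omega'$, is simply connected with second cohomology $\bbZ$. Hence $\Pic(T')\cong\bbZ$.

We now use the Noether--Lefschetz theorem of \cite[Theorem~1]{RS}: if $\psi\colon T'\to\bbP^N$ is a finite morphism from a normal projective threefold and $(\psi_*\omega_{T'})(1)$ is globally generated, then the preimage of a very general hyperplane has the same class group as $T'$. We apply it to $\varphi$ followed by a Veronese embedding of large degree. Thus the very general one among the surfaces $V=\varphi^{-1}(V_0)$, where $V_0\subseteq T$ is a hypersurface section of that degree, has Picard number one.

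The smooth and transversal ones among these surfaces form a smooth proper family over an irreducible base. By Andr\'e's theorem \cite[Theorem~1.1]{MP}, such a family has a member over $\bbK$ with the same Picard number as the geometric generic fibre. We fix such a $V$. As $V$ is ample in $T'$, we have $H^1(V,\cO_V)=0$, and (a) follows.

{\it Step 3.} The homogeneous coordinate ring $A'$ of $\Omega'$ is free over $S:=\bbK[\varphi_0,\ldots,\varphi_8]$. Flat base change for the punctured affine cones gives $H^1_*(V)=H^1_*(V_0)\otimes_SA'$. Since $H^1_*(T)$ embeds into $H^1_*(V_0)$, the latter contains a non-zero homogeneous element killed by all $\varphi_i$. So, up to a shift, $H^1_*(V)$ contains the Artinian complete intersection
\[
M:=A'/(\varphi_0,\ldots,\varphi_8)
\]
as an $F$-equivariant submodule. The rings $M$ and $A$ agree in degrees less than $d$, hence $b\notin JM$. Since $M$ is Gorenstein, $JM$ equals its double annihilator. Therefore the ideal $b\cdot\operatorname{Ann}_M(J)$ is non-zero, and it contains the one-dimensional socle of $M$. Write a generator of the socle as $\eta=b\eta'$, with $\eta'$ homogeneous and $J\eta'=0$. Then $\eta$ is semi-invariant. By Kodaira vanishing, $\eta'$ has non-negative degree in $H^1_*(V)$, so $\eta$ has positive degree.
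\end{proof}

From now on $W$ and $F$ are as in Theorem~\ref{counter}. We call an open subset {\it big} if its complement has codimension at least two. The first case in the next proof uses a forcing equation of the kind studied by Roberts in \cite{Ro2}.

\begin{lemma}\label{kill}
There are a normal projective fourfold $X_0$ with an action of $W\rtimes F$, a smooth big open invariant subset $U_0\subseteq X_0$, and an $F$-equivariant geometric $W$-quotient $\pi\colon U_0\to V$ onto a smooth projective surface, such that the following holds.
\begin{enumerate}
\item[(a)] The groups $\Cl(X_0)$ and $\Pic(V)$ are finitely generated of rank one.
\item[(b)] There are an $F$-linearized ample line bundle $L$ on $V$ and an invariant class $0\ne\eta\in H^1(V,L)$ with $\pi^*\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each of two cases we specify $A$, $J$ and $b$ as in Lemma~\ref{surface}, together with an affine scheme $C$ over $\Spec A$ such that
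\begin{equation}\label{force}
b\in J\cdot\Gamma(C,\cO).
\end{equation}
We tacitly adjoin $F$-invariant variables to $A$ to achieve $\dim\Omega\ge8$. Once $V$ is chosen, $\widehat V\subseteq\Spec A$ denotes its punctured affine cone, and $C^\circ\subseteq C$ the preimage of $\widehat V$.

{\it Case 1: $\dim W\ge3$.} If $\dim W=3$, set $E:=W$ and $a:=1$, and let $\mu\colon W\to E$ be the identity. If $\dim W\ge4$, set $E:=\bbK^3$ with trivial $F$-action and $a:=2$, and let $\mu\in\Hom(W,E)$ be a matrix of variables. Let $A$ be the polynomial ring in the coordinates of $f\in E$, $h_1\in\bbK$, $h_2\in\bigwedge^3E$ and, if $\dim W\ge4$, of $\mu$. Let $J$ be generated by the three coordinates of $f$, and set $b:=h_1^ah_2$. Define
\[
C:=\bigl\{f\wedge\sigma=b\bigr\}\ \subseteq\ \Spec A\times{\textstyle\bigwedge^2}E,
\]
where $\sigma$ runs through the last factor. Then \eqref{force} holds. The group $F$ acts in the natural way, and $w\in W$ acts by $\sigma\mapsto\sigma+f\wedge\mu(w)$. Giving $\sigma$ the degree $a$, we get a commuting $\bbK^*$-action.

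The locus where $f=0$, or where $f$ and $\mu(W)$ do not span $E$, has codimension three. Choose $V$ disjoint from it. Then $U_0:=C^\circ/\bbK^*$ is a Zariski locally trivial bundle of affine planes over $V$, and its fibres are the $W$-orbits. In particular, $\Cl(U_0)\cong\Pic(V)$.

{\it Case 2: $\dim W=2$.} We write elements of $W$ as columns and elements of $\Sym^2W$ as symmetric matrices. Take variables $s\in\bbK$, $g\in\Sym^2W$ and $h\in(\bigwedge^2W)^{\otimes2}$, and set
\[
A:=\bbK[s,g_{11},g_{12},g_{22},h]/(\det g-sh).
\]
With the additional variables, $\Omega$ is a quadric of rank five, so its singular locus has codimension four. For $x\in\bbK$, $z\in W$ and $y\in\Sym^2W$, set $Q_y(z):=y_{22}z_1^2-2y_{12}z_1z_2+y_{11}z_2^2$. Then
\[
\det(zz^{\mathsf T}-xy)=x\bigl(x\det y-Q_y(z)\bigr).
\]
Therefore the hypersurface
\[
C:=\bigl\{(x,z,y,h);\ Q_y(z)=x(\det y-h)\bigr\}
\]
maps to $\Spec A$ via $s=x^2$ and $g=zz^{\mathsf T}-xy$. The group $F$ acts in the natural way, and $w\in W$ acts by
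\[
z\mapsto z+xw,\qquad y\mapsto y+zw^{\mathsf T}+wz^{\mathsf T}+x\,ww^{\mathsf T}.
\]
This leaves $x$, $g$ and $h$ unchanged, and hence preserves $C$. We get a commuting $\bbK^*$-action by giving $x$, $z$, $y$ the degree one and doubling the degrees in $A$.

The ideal $\mathfrak a:=(s,g_{11},g_{22})$ of $B:=\Gamma(C,\cO)$ has the zero set $\{x=z=0\}$. We claim that near each of its points with $h\ne0$, this set is cut out of $C$ by two equations. If $y=0$ at the point, then $\det y-h$ is a unit there, and $z_1,z_2$ suffice. If $y\neq0$, choose a linear form $\lambda(z)$ not dividing $Q_y(z)$; then $x,\lambda(z)$ suffice. By the claim, the local cohomology module $H^3_{\mathfrak a}(B)$ vanishes after inverting $h$. So a power $h^N$ kills the \v{C}ech class of $1/(sg_{11}g_{22})$. This means that \eqref{force} holds for
\[
J:=(s^{k+1},g_{11}^{k+1},g_{22}^{k+1}),\qquad b:=(sg_{11}g_{22})^kh^N
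\]
with suitable $k,N\ge1$. We have $b\notin J$, because $A$ is free over the polynomial ring $\bbK[s,g_{11},g_{22},h]$.

Choose $V$ disjoint from $\{s=g=0\}$, which has codimension three in $\Omega$, and transversal to the smooth subscheme $\{s=0,\ g\ne0\}$. Then $s$ cuts out a smooth irreducible curve $\Delta\subseteq V$. Consider the morphism of smooth varieties
\[
C\setminus\{x=z=0\}\ \to\ \bigl\{(x,g,h);\ \det g=x^2h,\ (x,g)\ne0\bigr\}.
\]
Over a point with $x\ne0$, the fibre is a plane with coordinate $z$. Over a point with $x=0$, it is given by $zz^{\mathsf T}=g$ and $Q_y(z)=0$. It then consists of two disjoint reduced planes, one for each of the two solutions $\pm z$. All these planes are free $W$-orbits, and the morphism is smooth. Hence $C^\circ$ is smooth over the smooth irreducible double cover $x^2=s$ of $\widehat V$, with irreducible general fibre. So $C^\circ$ is smooth and irreducible.

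The group $\bbK^*$ acts freely on $C^\circ$, since $(x,z)\neq0$ there. Each fibre of $C^\circ\to\widehat V$ consists of two $W$-orbits, which are exchanged by $-1\in\bbK^*$. Thus the fibres of $U_0:=C^\circ/\bbK^*\to V$ are the $W$-orbits. The preimage of $\Delta$ is irreducible, and its complement is isomorphic to $(V\setminus\Delta)\times\bbK^2$, which has finite class group. Hence $\Cl(U_0)$ is finitely generated of rank at most one.

{\it Conclusion.} In both cases $U_0$ is a smooth fourfold, and $\pi\colon U_0\to V$ is affine, so it is a geometric quotient by (F3). Let $X_0$ be the normalization of the closure of $U_0$ in $\Proj\Gamma(C,\cO)$. The closure of $C^\circ$ in $C$ adds only points over the origin of $\Spec A$. The fibre of $C$ over the origin has dimension three: its coordinates are $\sigma$ in Case~1 and $y$ in Case~2. So $X_0\setminus U_0$ has dimension at most two. Thus $U_0$ is big, and as $X_0$ is projective, (a) follows.

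Let $\eta=b\eta'\in H^1(V,\cO_V(l))$ be the class of Lemma~\ref{surface}, and set $L:=\cO_V(l)$. Twisting the linearization by a character makes $\eta$ invariant. The pullback map $H^1_*(V)=H^1(\widehat V,\cO)\to H^1(C^\circ,\cO)$ is $A$-linear, and its target is a $\Gamma(C,\cO)$-module. By \eqref{force} and $J\eta'=0$, it sends $\eta$ to zero. Since $H^1(U_0,\pi^*L)$ is a weight space of $H^1(C^\circ,\cO)$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
In the notation of Lemma~\ref{kill}, the class $\eta$ defines an $F$-equivariant extension
\[
0\to L\to\cG\to\cO_V\to0 .
\]
Set $Y:=\bbP(\cG)$, the bundle of one-dimensional quotients, and $U:=U_0\times_VY$. Then $U\to Y$ is an $F$-equivariant geometric quotient for $W$.

As $\cG$ is an extension of nef line bundles, $\cO_Y(1)$ is nef. By a well-known argument it is not semiample. Indeed, otherwise some section of $\Sym^m\cG$ with $m\ge1$ would map to $1\in\Gamma(V,\cO_V)$. But $\Sym^m\cG\to\cO_V$ factors through an extension of $\cO_V$ by $L$ with class $m\eta\ne0$. Since nef divisors on Mori dream spaces are semiample \cite{HK}, the Cox ring of $Y$ is not finitely generated. The space $\Cl(Y)_\bbQ$ is spanned by $F$-invariant classes, hence by pullbacks from $Y/F$. By (F1) and (F2), the Cox ring of $Y/F$ is not finitely generated either.

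On the other hand, $\pi^*\eta=0$ gives $U\cong\bbP(\cO_{U_0}\oplus\pi^*L)$. The space $\Cl(X_0)_\bbQ$ is spanned by an ample class, so $X_0$ is a Mori dream space. The Cox ring of $U$ is a polynomial ring in two variables over the Cox ring of $U_0$, which equals that of $X_0$. Hence it is finitely generated.

It remains to compactify $U$. Let $\iota\colon U_0\to X_0$ be the inclusion, and set
\[
X:=\Proj_{X_0}\bigl(\iota_*\Sym\pi^*\cG\bigr).
\]
The action of $W\rtimes F$ extends to $X$. If $D$ is a Weil divisor on $X_0$ extending $\pi^*L$, then this sheaf of algebras is $\bigoplus_{i,j\ge0}\cO_{X_0}(iD)$, graded by $i+j$. Thus $X$ is normal, and it is finite over $\bbP(\cO_{X_0}\oplus\cO_{X_0}(kD))$ whenever $kD$ is Cartier and $k\geq 1$. So $X$ is projective and contains $U$ as a big open subset; in particular, its Cox ring is finitely generated. Finally, $\Cl(X)_\bbQ$ is two-dimensional and is spanned by the pullback of an ample class and a relatively ample class. Hence $X$ is $\bbQ$-factorial.
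\end{proof}

\section{Proof of Theorem 1.1}

For the group $\Ga\rtimes\Gm$ of affine transformations of the line, a counterexample is obtained by reading Roberts' counterexample to Hilbert's fourteenth problem geometrically.

\begin{example}\label{roberts}
Let $u\in\Ga$ act on $\bbK^3\times\bbK^4$ by
\[
(x,v)\mapsto(x,\,v+u\,\sigma(x)),\qquad\sigma(x):=(x_1^3,\,x_2^3,\,x_3^3,\,x_1^2x_2^2x_3^2).
\]
The ring of invariants is not finitely generated, by \cite{Ro1}; see \cite{AC} for this formulation. View $\sigma$ as a nowhere vanishing section of the vector bundle $E:=\cO(3)^{\oplus3}\oplus\cO(6)$ on $\bbP^2$. Then $\Ga\rtimes\Gm$ acts on the total space of $E$ by $v\mapsto\lambda v+u\sigma$. The action extends to the fibrewise projective completion $X$ of $E$, a smooth projective toric variety. The complement $U\subseteq E$ of the line subbundle $\bbK\sigma$ is a principal $\Ga\rtimes\Gm$-bundle over the smooth projective fourfold $Y$ of lines in $E/\bbK\sigma$. The Cox ring of $Y$ is the ring of functions on the pullback of $E/\bbK\sigma$ to $\bbK^3\setminus\{0\}$. This is Roberts' ring of invariants.
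\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i), and let $\pi\colon U\to Y:=U\gq G$ be as in (ii). For reductive $G$, the assertion is \cite[Theorem~1.1]{Ba}, in the form of \cite[Theorem~6]{BGLM}. So let $G^0=R\times\Ga$ with $R$ reductive. The subgroup $R$ is generated by the tori of $G$, hence it is normal in $G$. The variety $Z:=\Spec_Y(\pi_*\cO_U)^R$ is a good quotient of $U$ by $R$, so it has finitely generated Cox ring by the reductive case.

The group $H:=G/R$ acts on $Z$. Its orbits are closed, because $H^0$ is unipotent and $Z$ is affine over $Y$. The preimages in $U$ of two different orbits are disjoint closed $G$-invariant sets, so they have disjoint images in $Y$. Hence $\rho\colon Z\to Y$ is a geometric quotient for $H$. Theorem~\ref{multi} provides a normal variety $Y'$ and a finite surjection $\varphi\colon Y'\to Y$ which factors through $\rho$.

By \cite[Lemma~3.1]{Ba}, which holds for all affine algebraic groups, $\Cl(Y)$ is finitely generated. Let $\mathbf D=(D_1,\ldots,D_r)$ be divisors on the smooth locus $Y_0\subseteq Y$ whose classes generate it. Pulling back sections of line bundles gives homomorphisms
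\[
\cS(Y_0;\mathbf D)\ \to\ \cS(\rho^{-1}(Y_0);\rho^*\mathbf D)\ \to\ \cS(\varphi^{-1}(Y_0);\varphi^*\mathbf D).
\]
The middle algebra is finitely generated by (F1). By (F2), its image in the last algebra is an integral extension of the first one. So $\cS(Y_0;\mathbf D)$ is finitely generated by the Artin--Tate lemma, and (ii) follows.

Now assume that (i) fails. Take a Levi decomposition $G=N\rtimes R$, where $N$ is the unipotent radical, and consider the vector group $W:=N/[N,N]$. If $\dim W=1$, then $N=W$ and $R^0$ acts non-trivially on it. A counterexample for a factor group is one for $G$. So we may assume that $G=W\rtimes R$ with $R\subseteq\mathrm{GL}(W)$ reductive, and that either $\dim W\ge2$ or $G=\Ga\rtimes\Gm$. The second case is settled by Example~\ref{roberts}.

Let $\dim W\ge2$. By \cite[Lemme~5.11]{BS}, there is a finite subgroup $F\subseteq R$ meeting every component of $R$. Take $X$, $U$ and $Y$ from Theorem~\ref{counter}, and set
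\[
X_1:=G\times^{W\rtimes F}X\ \cong\ (R^0\times X)/(F\cap R^0),\qquad U_1:=G\times^{W\rtimes F}U\ \cong\ (R\times U)/F.
\]
The variety $R^0$ is rational with finite class group. So $\Cl(R^0\times X)$ is finitely generated and contains the pullback of $\Cl(X)$ with finite index. The corresponding algebra of sections is that of $X$ tensored with $\Gamma(R^0,\cO)$. Thus $R^0\times X$ has finitely generated Cox ring, and so has its finite quotient $X_1$. The morphism $U_1\to Y/F$ is affine and surjective, and its fibres are the $G$-orbits. By (F3) and Theorem~\ref{counter}, statement (ii) fails.

For the last assertion, let $G=W\rtimes R$ be connected. If $R$ is trivial, apply Theorem~\ref{counter} with trivial $F$. Otherwise choose opposite Borel subgroups $B,B^-\subseteq R$, with maximal torus $T=B\cap B^-$. The lowest weight of a non-trivial simple summand of $W$ gives a one-dimensional $B$-module quotient of $W$ on which $T$ acts non-trivially. We obtain a homomorphism $W\rtimes B\to\Ga\rtimes\Gm$ which is surjective already on $W\rtimes T$. With $X$, $U$ and $Y$ from Example~\ref{roberts}, set
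\[
X_1:=R/B^-\times\bigl(G\times^{W\rtimes B}X\bigr),\qquad U_1:=G\times^{W\rtimes T}U\ \cong\ (R\times U)/T.
\]
As $R/T$ is the open orbit of $R/B^-\times R/B$, we may regard $U_1$ as an open subset of $X_1$. The variety $X_1$ is the projectivization of a direct sum of line bundles on the flag variety $R/B^-\times R/B\times\bbP^2$, hence a smooth Mori dream space. By (F3), the morphism $U_1\to Y$ is a geometric quotient for $G$. Its target is smooth and projective, and its Cox ring is not finitely generated.
\end{proof}

\begin{corollary}\label{cor}
Statement {\rm (ii)} of Theorem~\ref{main} holds without the completeness assumption if and only if $G$ is reductive.
\end{corollary}

\begin{proof}
By \cite{Ba,BGLM} and Theorem~\ref{main}, we only have to exclude $G^0=R\times\Ga$. Such a group maps onto a subgroup $\Ga\rtimes F\subseteq\Ga\rtimes\Gm$ with $F$ finite. This subgroup acts on $\bbK^3\times\bbK^4$ as in Example~\ref{roberts}. The open subset $(\bbK^3\setminus\{0\})\times\bbK^4$ has a geometric quotient, namely a vector bundle over $\bbK^3\setminus\{0\}$ divided by $F$. Roberts' ring is integral over the ring of functions of this quotient. By (F1) and (F2), the quotient does not have finitely generated Cox ring.
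\end{proof}

\end{document}
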